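\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[all]{xy}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\HA}{\mathbf{HA}}
\newcommand{\Fld}{\mathbf{Fld}}
\newcommand{\Per}{\mathbf{Per}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Pow}{\mathfrak{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathit{tr}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
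\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Implicative algebras and Grothendieck toposes]
{Completeness of implicative algebras\\ w.r.t.\ Grothendieck toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Every Grothendieck topos, and more generally every topos of sheaves
  over the topos of a $\Set$-based tripos, embeds fully and logically
  into the topos of an implicative algebra, with the same set theory.
  The Grothendieck toposes are exactly the cocomplete exponential
  varieties in implicative toposes.
\end{abstract}
\maketitle

\section{Introduction}

Miquel's \emph{implicative algebras}~\cite{Miq20} give a single
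algebraic account of forcing and realizability. By his completeness
theorem~\cite{Miq20b}, they yield all the $\Set$-based triposes of
Hyland, Johnstone and Pitts~\cite{HJP80}.
Yet a large part of the semantics of higher-order logic seems to stay
outside this picture. Triposes generalize \emph{locales}, whereas
permutation models, cubical sets or the models of synthetic
differential geometry consist of sheaves on sites that are not posets.
Indeed, a non-localic Grothendieck topos is never the topos of a tripos
(Prop.~\ref{p:Sharp}). Frey~\cite[\S1.2]{Fre13} has set the goal of
finding a wider framework, in which Grothendieck toposes and
realizability toposes would both fit.

We show here that implicative algebras already provide all these
models. An \emph{implicative topos} is the topos built from the tripos
of an implicative algebra. An \emph{exponential variety} in a topos is
a replete full subcategory closed under finite products, subobjects
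and power objects.\footnote{The name is borrowed from
  Freyd~\cite{Frd87}. Note that we only ask for finite products.}
It is itself a topos, and a higher-order formula about its objects has
the same meaning in it as in the ambient topos.

\begin{theorem}\label{th:Groth}
  A category is a Grothendieck topos if and only if it is cocomplete
  and equivalent to an exponential variety in an implicative topos.
\end{theorem}

The main implication is a special case of the following result, which
also covers mixed constructions, such as sheaves on a site internal to
the effective topos.

\begin{theorem}\label{th:Main}
  Let $\E$ be a topos with a bounded geometric morphism to the topos
  of a $\Set$-based tripos, and let $\kappa$ be an infinite cardinal.
  There are an implicative topos~$\T$ and a full and faithful logical
  functor $\Phi:\E\to\T$ such that:
  \begin{enumerate}
  \item every subobject of an object $\Phi X$ comes from a subobject
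    of~$X$;
  \item every transitive (i.e.\ well-founded and extensional) object
    of~$\T$ comes from~$\E$;
  \item $\Phi$ preserves all coproducts of at most $\kappa$ objects
    that exist in~$\E$.
  \end{enumerate}
\end{theorem}

\begin{corollary}\label{c:Theory}
  The toposes $\E$ and $\T$ satisfy the same higher-order sentences,
  with arbitrary objects and arrows of~$\E$ as parameters. They also
  satisfy the same first-order sentences of set theory, unbounded
  quantifiers included.
\end{corollary}

The toposes~$\E$ of Theorem~\ref{th:Main} are closed under sheaves on
internal sites, under the tripos-to-topos construction (for regular
triposes) and under filter quotients (Section~\ref{ss:Based}).
So any model reached from $\Set$ by finitely many such steps is
reached in one step from an implicative algebra. Complete Heyting
algebras have no such property: a Boolean localic topos satisfies the
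axiom of choice, and a Boolean Grothendieck topos need not.
The bound~$\kappa$ in~(3) cannot be removed (Prop.~\ref{p:Sharp}).

The closest earlier result is Freyd's theorem~\cite{Frd87} that every
Grothendieck topos is an exponential variety in a topos that is localic
over a fixed topos of group actions. There, the symmetries are supplied
by the base topos; here the base is~$\Set$.
Frey and Streicher~\cite{FS21} observed that the non-localic topos of
reflexive graphs arises from a tripos in the weaker sense
of~\cite{Pit02}, where no generic predicate is required. Such triposes
are in general not implicative, and obtaining a generic predicate is
the point of our construction (Remark~\ref{r:Naive}).
In the opposite direction, Awodey and Bauer~\cite{AB08} embed
realizability toposes into Grothendieck toposes, but not logically.
Models of set theory were built from implicative algebras
in~\cite{MM23}, and some classical realizability models were compared
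with symmetric extensions in~\cite{Kar19}.

Two ideas in the proof come from elsewhere. The shape of our tripos is
suggested by a model of Krivine~\cite{Kri21} that splits as the product
of a well-founded and an ill-founded copy of the ground model.
Lemma~\ref{l:Amalg} is a form of the classical amalgamation property of
spaces of types, which underlies Joyal's polyadic spaces and the
canonical extension of hyperdoctrines (see~\cite{Cou12}).

\subsection{Triposes and their toposes}\label{ss:Triposes}
We work in ZFC, and `topos' means elementary topos. In a topos:
\begin{itemize}
\item $\Sub(X)$ is the Heyting algebra of subobjects of~$X$, and
  $\Omega^X$ is the power object;
\item $\exists_f\dashv f^{-1}\dashv\forall_f$ are the operations on
  subobjects induced by an arrow~$f$;
\item a \emph{subquotient} of~$X$ is a quotient of a subobject of~$X$.
\end{itemize}
A functor is \emph{left exact} if it preserves finite limits, and
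\emph{logical} if it also preserves power objects. A geometric morphism
$\gamma:\E'\to\E$ is \emph{bounded} if there is $B\in\E'$ such that
each object of~$\E'$ is a subquotient of some $\gamma^*X\times B$.
Equivalently, $\E'$ is the topos of sheaves on a site internal
to~$\E$ \cite[\S B3.3]{Joh02}.

\begin{definition}[Tripos]\label{d:Tripos}
  A \emph{$\Set$-based tripos} is a contravariant functor~$\PP$ from
  $\Set$ to the category $\HA$ of Heyting algebras such that:
  \begin{enumerate}
  \item each $\PP f$, as a monotone map, has a left adjoint
    $\exists f$ and a right adjoint $\forall f$;
  \item for each pullback square of sets
    \begin{equation}\label{e:Square}
      \vcenter{\xymatrix{
          I'\ar[r]^{f'}\ar[d]_{g'}&J'\ar[d]^{g}\\
          I\ar[r]_{f}&J}}
    \end{equation}
    we have $\PP g\circ\exists f=\exists f'\circ\PP g'$ and
    $\PP g\circ\forall f=\forall f'\circ\PP g'$ (Beck--Chevalley);
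  \item there are a set $\Sigma$ and a \emph{generic predicate}
    $\tr\in\PP\Sigma$ such that each $p\in\PP I$ is of the form
    $\PP\sigma(\tr)$ for some \emph{code} $\sigma:I\to\Sigma$.
  \end{enumerate}
\end{definition}

An implicative algebra is a complete lattice~$\A$ with an operation
$\to$, antitone in its first argument and preserving meets in its
second, together with a \emph{separator} $S\subseteq\A$. The latter is
an upwards closed subset that contains the combinators $\mathbf{K}$ and
$\mathbf{S}$ and is closed under modus ponens. The associated tripos
sends~$I$ to the poset reflection of~$\A^I$, preordered by
$\bigwedge_{i}(a_i\to b_i)\in S$. We only need the following.

\begin{theorem}[Miquel~\cite{Miq20b}]\label{th:Miquel}
  Any $\Set$-based tripos is isomorphic to the tripos of an
  implicative algebra. If it takes its values in Boolean algebras, it
  is also isomorphic to a Krivine tripos, that is, to the classical
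  realizability tripos of an abstract Krivine structure.
\end{theorem}

A tripos $\PP$ interprets many-sorted intuitionistic first-order
logic. The objects of its topos $\Set[\PP]$ are the pairs $(I,\rho)$
where $\rho\in\PP(I\times I)$ is a \emph{partial equivalence relation}
(PER), i.e.\ is symmetric and transitive. A predicate $p\in\PP I$ is
\emph{$\rho$-saturated} if
$$p(i)\vdash\rho(i,i)\qquad\text{and}\qquad
\rho(i,i')\land p(i')\vdash p(i)\,.$$
The same conditions define when a predicate $r(i,j)$ is
$\rho$-saturated in its first variable. We write $\rho\times\tau$ for
the PER $\rho(i,i')\land\tau(j,j')$ on $I\times J$. An arrow
$(I,\rho)\to(J,\tau)$ is a \emph{functional relation}: a
$(\rho\times\tau)$-saturated predicate $F\in\PP(I\times J)$ such that
$$F(i,j)\land F(i,j')\vdash\tau(j,j')\qquad\text{and}\qquad
\rho(i,i)\vdash\exists j\,F(i,j)\,.$$
Arrows compose as relations, and $\rho$ is the identity of $(I,\rho)$.

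\begin{fact}[\cite{HJP80,Pit81,Oos08}]\label{f:Topos}
  The category $\Set[\PP]$ is a locally small topos. Moreover:
  \begin{enumerate}
  \item Its terminal object is $(1,\top)$ and its binary products are
    $(I\times J,\rho\times\tau)$. The subobjects of $(I,\rho)$
    correspond to the $\rho$-saturated predicates. The inverse image
    of~$q$ along~$F$ is $\exists j\,(F(i,j)\land q(j))$, and the
    equalizer of $F$ and $F'$ is $\exists j\,(F(i,j)\land F'(i,j))$.
  \item There is a left exact functor $\nabla:\Set\to\Set[\PP]$ such
    that $\Sub(\nabla I)\cong\PP I$ naturally in~$I$, and each object
    is a subquotient of some $\nabla I$.
  \end{enumerate}
\end{fact}

It will matter that none of the above formulas uses the equality
predicate of~$\PP$.

\subsection{Set theory in a topos}\label{ss:SetTheory}
Following Osius~\cite{Osi74}, a \emph{transitive object} of a topos is
an object~$W$ with a binary relation~$\prec$ that is
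\begin{itemize}
\item \emph{extensional}:
  $\forall x\,(x\prec y\leftrightarrow x\prec y')\vdash y=y'$;
\item \emph{well-founded}: the only subobject $D\subseteq W$ such that
  $\forall x\,(x\prec y\to D(x))\vdash D(y)$ is~$W$.
\end{itemize}
An \emph{inclusion} $W\subseteq W'$ of transitive objects is an
isomorphism of~$W$ with a downwards closed subobject of~$W'$.

Formulas of set theory are interpreted by Kripke--Joyal forcing. For a
tuple~$a$ of arrows from an object~$U$ to a transitive object~$W$, the
relation $U\Vdash\varphi(a)$ is defined as follows:
\begin{itemize}
\item atomic formulas are read in $(W,{\prec})$; $U\Vdash\bot$ if $U$
  is initial; and $U$ forces a conjunction if it forces both conjuncts;
\item $U\Vdash\varphi\lor\psi$ if $U$ is the union of two subobjects
  that force $\varphi$ and $\psi$ respectively;
\item $U\Vdash\varphi(a)\to\psi(a)$ if for all $p:U'\to U$,
  $U'\Vdash\varphi(ap)$ implies $U'\Vdash\psi(ap)$;
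\item $U\Vdash\forall x\,\varphi(x,a)$ if $U'\Vdash\varphi(b,ap)$ for
  all $p:U'\to U$, all inclusions $W\subseteq W'$ and all $b:U'\to W'$;
\item $U\Vdash\exists x\,\varphi(x,a)$ if $U'\Vdash\varphi(b,ap)$ for
  some such $p$, $W'$, $b$ with $p$ epic.
\end{itemize}
By the usual induction, $U\Vdash\varphi(a)$ implies
$U'\Vdash\varphi(ap)$, and the converse holds when $p$ is epic.
A topos \emph{satisfies} a sentence if $1$ forces it. This is the stack
semantics~\cite{Shu10} of transitive objects. For a Grothendieck topos,
it is the interpretation of IZF due to Fourman~\cite{Fou80} and
Hayashi~\cite{Hay81}.

\section{Anatomy of a $\Set$-based topos}

\subsection{Generic predicates with parameters}\label{ss:Based}
We begin with an axiomatic description of the toposes of
Theorem~\ref{th:Main}. It makes precise Frey's
suggestion~\cite[\S1.2]{Fre13} of considering regular functors
$\Set\to\E$ subject to a boundedness condition.

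\begin{definition}[$\Set$-based topos]\label{d:Based}
  A \emph{$\Set$-based topos} is a topos~$\E$ with a left exact functor
  $\Delta:\Set\to\E$ such that:
  \begin{enumerate}
  \item[(G)] for each object~$X$ there are a set $\Sigma_X$ and a
    subobject $T_X\subseteq\Delta\Sigma_X\times X$ such that, for all
    sets~$I$, each subobject of $\Delta I\times X$ is of the form
    $(\Delta\sigma\times\id_X)^{-1}T_X$ for some
    $\sigma:I\to\Sigma_X$;
  \item[(B)] there is an object~$B$, the \emph{bound}, such that each
    object is a subquotient of $\Delta I\times B$ for some set~$I$.
  \end{enumerate}
\end{definition}

The first example is $(\Set,\id)$, with $\Sigma_X=\Pow(X)$ and $B=1$.

\begin{fact}\label{f:Small}
  In a $\Set$-based topos, each $\Sub(X)$ is a set, and
  $\Delta\varnothing$ is initial.
\end{fact}

\begin{proof}
  By~(G) with $I=1$, the set $\Sigma_X$ maps onto $\Sub(X)$. By~(G)
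  with $I=\varnothing$ and $X=1$, the object $\Delta\varnothing$ has
  only one subobject.
\end{proof}

\begin{proposition}[Closure properties]\label{p:Closure}
  Let $(\E,\Delta)$ be a $\Set$-based topos and $H:\E\to\E'$ a functor
  to a topos. Then $(\E',H\Delta)$ is a $\Set$-based topos in each of
  the following cases.
  \begin{enumerate}
  \item $H$ is the inverse image of a bounded geometric
    morphism~$\gamma$.
  \item $H$ is the constant objects functor of a regular tripos
    over~$\E$. That is~\cite{Pit81,FS21}: $H$~preserves finite limits
    and epis, each object of $\E'$ is a subquotient of some $HX$, and
    there are $Z\in\E$ and $t\subseteq HZ$ such that each subobject of
    each $HX$ is $(Hs)^{-1}t$ for some $s:X\to Z$.
  \item $H$ is the projection onto a filter quotient of~$\E$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  In all cases $H$ preserves finite limits and epis, hence
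  subquotients. So (B) holds, with bound $HB$ in cases (2) and~(3), and
  with bound $HB\times B'$ in case~(1), where $B'$ is a bound
  for~$\gamma$. We check~(G) for an object $X'\in\E'$.

  (1)~The object $Y:=\gamma_*(\Omega^{X'})$ is injective, since
  $\Omega^{X'}$ is injective and $H$ preserves monos. So the singleton
  arrow $Y\to\Omega^Y$ has a retraction~$r$. Let
  $e:\Delta\Sigma_Y\to\Omega^Y$ classify~$T_Y$. Each arrow
  $\Delta I\to\Omega^Y$ has the form $e\circ\Delta\sigma$, hence each
  arrow $\Delta I\to Y$ has the form $r\circ e\circ\Delta\sigma$. As
  $\Hom(\Delta I,Y)\cong\Sub(H\Delta I\times X')$ naturally in~$I$, we
  can take for $T_{X'}$ the subobject corresponding to $r\circ e$.

  (2)~This is a variant of Pitts's iteration theorem~\cite{Pit81}.
  Choose $D\subseteq HX$ and an epi $q:D\to X'$, and define
  $T_{X'}\subseteq H\Delta\Sigma_{X\times Z}\times X'$ by
  $$T_{X'}(u,x')~:\equiv~\exists x\in D~\exists z\in HZ~
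  \bigl(q(x)=x'\land(HT_{X\times Z})(u,x,z)\land t(z)\bigr)\,.$$
  Given $R\subseteq H\Delta I\times X'$, the subobject
  $(\id\times q)^{-1}R$ of $H(\Delta I\times X)$ is $(Hs)^{-1}t$ for
  some $s:\Delta I\times X\to Z$. The graph of~$s$ is
  $(\Delta\sigma\times\id)^{-1}T_{X\times Z}$ for some~$\sigma$. Then
  $(H\Delta\sigma\times\id)^{-1}T_{X'}$ is defined by
  $\exists x\in D\,(q(x)=x'\land t(Hs(i,x)))$, so it is~$R$.

  (3)~Here $H$ is surjective on objects and on subobjects, and
  $T_{HX}:=HT_X$ will do.
\end{proof}

\begin{proposition}\label{p:Giraud}
  A topos $\E$ can be made into a $\Set$-based topos if and only if it
  has a bounded geometric morphism to $\Set[\QQ]$ for some $\Set$-based
  tripos~$\QQ$.
\end{proposition}

\begin{proof}
  The functor $\nabla:\Set\to\Set[\QQ]$ preserves epis, since they
  split in $\Set$. So the condition is sufficient, by cases (2)
  and~(1) of Prop.~\ref{p:Closure}.

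  Conversely, let $(\E,\Delta)$ be $\Set$-based. Then
  $\QQ:=\Sub(\Delta{-})$ is a tripos with generic predicate~$T_1$. By
  its construction, $\Set[\QQ]$ is equivalent to the full subcategory
  $\E_0\subseteq\E$ of subquotients of the objects $\Delta I$, which is
  closed under finite limits. Given $X\in\E$, let
  $D\subseteq\Delta\Sigma_X$ be defined by $\exists!x\,T_X(u,x)$, and
  let $X_0\in\E_0$ be the image of the resulting arrow $D\to X$. The
  graph of any partial arrow from $\Delta I$ to~$X$ is an inverse image
  of~$T_X$, so its values lie in~$X_0$. Hence each arrow from an object
  of~$\E_0$ to~$X$ factors through~$X_0$. Thus $X\mapsto X_0$ is right
  adjoint to the inclusion, and we get a geometric morphism
  $\E\to\E_0$. It is bounded by~(B).
\end{proof}

\subsection{Absorbing the bound}
Until the end of Section~\ref{ss:Transitive}, we fix a $\Set$-based
topos $(\E,\Delta)$, a bound~$B$ and an infinite cardinal~$\kappa$.

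\begin{proposition}\label{p:G}
  There are a left exact functor $G:\Set\to\E$ and a mono
  $B\rightarrowtail G2$.
\end{proposition}

\begin{proof}
  Every topos $\E$ admits a geometric morphism $f:\mathcal{B}\to\E$
  with $\mathcal{B}$ Boolean and $f^*$ faithful \cite[\S A4.5]{Joh02}.
  Put
  $$GI~:=~f_*\bigl((f^*\Delta I)^{f^*B}\bigr)\,.$$
  This is a composite of left exact functors. The equalizer of the two
  points $0,1:1\to\Delta 2$ is $\Delta\varnothing$, which is initial.
  So they define a mono $1+1\rightarrowtail f^*\Delta 2$. Since
  $1+1$ is the subobject classifier of~$\mathcal{B}$, the singleton
  arrow gives a mono $f^*B\rightarrowtail(f^*\Delta 2)^{f^*B}$. We
  apply~$f_*$ and compose with the unit $B\to f_*f^*B$, which is monic
  because $f^*$ is faithful.
\end{proof}

\begin{remark}\label{r:Naive}
  Each object of~$\E$ is now a subquotient of some
  $\Delta I\times GI$. So $I\mapsto\Sub(\Delta I\times GI)$ is a tripos
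  in the weak sense of~\cite{Pit02,FS21}, and its topos is~$\E$. In
  general it has no generic predicate, because (G) provides codes for
  the subobjects of $\Delta I\times X$ only when~$X$ is fixed. We shall
  therefore replace the argument of~$G$ by approximations of~$I$ that
  all embed in one set, namely~$2^\kappa$.
\end{remark}

\section{Extracting the tripos}\label{s:Tripos}

\subsection{Fields of sets and their ultrafilters}
By an \emph{algebra} on a set~$I$ we mean a Boolean subalgebra
$\fa\subseteq\Pow(I)$ of cardinality at most~$\kappa$. Any $\kappa$
algebras on~$I$ are contained in a single one. The pairs $(I,\fa)$ form
a category $\Fld$, whose morphisms $f:(I,\fa)\to(J,\fb)$ are the maps
$f:I\to J$ such that $f^{-1}(V)\in\fa$ for all $V\in\fb$. A morphism is
\emph{open} if moreover $f(U)\in\fb$ for all $U\in\fa$.

The category $\Fld$ has finite products. The product of $(I,\fa)$ and
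$(J,\fb)$ is $(I\times J,\fa\otimes\fb)$, where $\fa\otimes\fb$
consists of the finite unions of rectangles $U\times V$ with $U\in\fa$
and $V\in\fb$.

\begin{lemma}\label{l:Open}\leavevmode
  \begin{enumerate}
  \item Product projections are open. If $f$ is open, so is
    $\id\times f$.
  \item Given a finite diagram of sets and maps, with an algebra at
    each vertex, the algebras can be enlarged so that all the maps
    become open morphisms.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1)~Images commute with unions. The first projection of a rectangle
  $U\times V$ is $U$ or~$\varnothing$, and its image under
  $\id\times f$ is $U\times f(V)$.

  (2)~Close the algebras simultaneously under Boolean operations and
  under images and inverse images along the given maps. These are
  finitely many finitary operations, so at most $\kappa$ sets are
  produced.
\end{proof}

Let $\Ult(I,\fa)$ be the set of (proper) ultrafilters of~$\fa$. This
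defines a functor $\Ult:\Fld\to\Set$, with
$(\Ult f)(u)=\{V\in\fb:f^{-1}(V)\in u\}$.

\begin{fact}\label{f:Ult}
  The functor $\Ult$ preserves finite products. If
  $\fa\subseteq\fa'$, the restriction map
  $\Ult(I,\fa')\to\Ult(I,\fa)$ is surjective.
\end{fact}

\begin{proof}
  The algebra $\Pow(1)$ has one ultrafilter. An ultrafilter of
  $\fa\otimes\fb$ is determined by the rectangles it contains, hence by
  its two projections. Conversely, given ultrafilters $u$ and~$v$, the
  rectangles $U\times V$ with $U\in u$ and $V\in v$ generate a proper
  filter, and any ultrafilter extending it projects to $u$ and~$v$.
  The last assertion also follows by extending a filter.
\end{proof}

\begin{lemma}[Amalgamation]\label{l:Amalg}
  Consider a square in $\Fld$
  \begin{equation}\label{e:FSquare}
    \vcenter{\xymatrix{
        (I',\fa')\ar[r]^{f'}\ar[d]_{g'}&(J',\fb')\ar[d]^{g}\\
        (I,\fa)\ar[r]_{f}&(J,\fb)}}
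  \end{equation}
  whose underlying square of sets is a pullback, and where $f$ is open.
  Then the induced map
  $$\Ult(I',\fa')~\longrightarrow~
  \Ult(I,\fa)\times_{\Ult(J,\fb)}\Ult(J',\fb')$$
  is surjective.
\end{lemma}

\begin{proof}
  Let $u\in\Ult(I,\fa)$ and $v'\in\Ult(J',\fb')$ have the same
  image~$v$. Take $U\in u$ and $V'\in v'$. Since $f$ is open, we have
  $f(U)\in\fb$. Moreover $f(U)\in v$, because $f^{-1}(f(U))\supseteq U$.
  So $g^{-1}(f(U))$ belongs to~$v'$, and hence meets~$V'$. This gives
  $i\in U$ and $j'\in V'$ with $f(i)=g(j')$. As the square of sets is a
  pullback, the set $g'^{-1}(U)\cap f'^{-1}(V')\in\fa'$ is nonempty.
  The sets of this form are closed under finite intersections. So they
  all belong to some ultrafilter of~$\fa'$, which maps to $u$ and~$v'$.
\end{proof}

\subsection{Defining the predicates}
With $G$ as in Prop.~\ref{p:G}, let $K:\Fld\to\E$ be the functor
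$$K(I,\fa)~:=~\Delta I\times G\Ult(I,\fa)\,.$$

\begin{proposition}\label{p:K}\leavevmode
  \begin{enumerate}
  \item $K$ preserves finite products.
  \item If $\fa\subseteq\fa'$, the arrow $K(I,\fa')\to K(I,\fa)$
    induced by $\id_I$ is epic.
  \item For each square~\eqref{e:FSquare} as in Lemma~\ref{l:Amalg}, we
    have
    $$(Kg)^{-1}\circ\exists_{Kf}=\exists_{Kf'}\circ(Kg')^{-1}
    \quad\text{and}\quad
    (Kg)^{-1}\circ\forall_{Kf}=\forall_{Kf'}\circ(Kg')^{-1}\,.$$
  \item Each object of $\E$ is a subquotient of some $K(I,\fa)$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Surjections split in $\Set$, so $G$ sends them to split epis. Items
  (1) and~(2) thus follow from Fact~\ref{f:Ult}.

  (3)~Let $X$ be the pullback of $Kf$ and $Kg$, and let
  $e:K(I',\fa')\to X$ be the induced arrow. Since $\Delta$ and $G$ are
  left exact, $e$ is the product of an isomorphism and of the image
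  under~$G$ of the surjection of Lemma~\ref{l:Amalg}. So $e$ is epic,
  and $\exists_e\circ e^{-1}=\forall_e\circ e^{-1}=\id$. The two
  equations then reduce to the Beck--Chevalley equations in~$\E$ for
  the pullback~$X$.

  (4)~Given a set~$L$, let $\fa$ be a four-element algebra on
  $I:=L+2$. Then $\Delta L\times B$ is a subobject of
  $\Delta I\times G2\cong K(I,\fa)$, and we conclude by~(B).
\end{proof}

By Prop.~\ref{p:K}~(2), each inclusion $\fa\subseteq\fa'$ induces by
inverse image an injective morphism of Heyting algebras
$\Sub(K(I,\fa))\to\Sub(K(I,\fa'))$. The algebras on~$I$ form a directed
set, and we define the Heyting algebra
$$\PP I~:=~\varinjlim_{\fa}~\Sub\bigl(K(I,\fa)\bigr)\,.$$
It is a set by Fact~\ref{f:Small}. We write $[R]_\fa$, or just $[R]$,
for the class of $R\subseteq K(I,\fa)$. The map $R\mapsto[R]_\fa$ is an
injective morphism of Heyting algebras, and the predicates in its image
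are said to be \emph{supported by~$\fa$}. Each predicate has a support,
and any algebra containing a support is again a support.

For a map $f:I\to J$, we put
\begin{equation}\label{e:Subst}
  \PP f\bigl([R]_\fb\bigr)~:=~\bigl[(Kf)^{-1}R\bigr]_\fa\,,
\end{equation}
where $\fa$ is any algebra that makes $f:(I,\fa)\to(J,\fb)$ a morphism.
Since $K$ is a functor, the right-hand side does not change when $\fa$
and~$\fb$ are enlarged. We thus get a functor
$\PP:\Set^{\op}\to\HA$.

\begin{example}
  Let $\E$ be the topos of actions of a group~$\Gamma$, and
  $\kappa=\aleph_0$. We can take $B=\Gamma$ and $GI=I^\Gamma$, with the
  shift action. Write $\beta I$ for the set of ultrafilters on~$I$.
  Then $\PP I$ consists of the shift-invariant sets
  $R\subseteq I\times(\beta I)^\Gamma$ for which there are countably
  many sets $U_n\subseteq I$ with the following property: whether
  $(i,(u_g)_{g\in\Gamma})$ belongs to~$R$ depends only on~$i$ and on
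  the set $\{(n,g):U_n\in u_g\}$.
\end{example}

\subsection{Defining the quantifiers}

\begin{proposition}\label{p:Quant}
  Each map $\PP f$ has a left adjoint $\exists f$ and a right adjoint
  $\forall f$. Whenever $f:(I,\fa)\to(J,\fb)$ is open, we have
  $$\exists f\bigl([R]_\fa\bigr)=\bigl[\exists_{Kf}R\bigr]_\fb
  \qquad\text{and}\qquad
  \forall f\bigl([R]_\fa\bigr)=\bigl[\forall_{Kf}R\bigr]_\fb\,.$$
\end{proposition}

\begin{proof}
  By Lemma~\ref{l:Open}~(2), each predicate on~$I$ can be written
  $[R]_\fa$ with $f:(I,\fa)\to(J,\fb)$ open for some~$\fb$. So it
  suffices to check that the displayed values have the required
  universal properties. Write an arbitrary predicate on~$J$ as
  $[R']_{\fb'}$ with $\fb'\supseteq\fb$. Choose $\fa'\supseteq\fa$ such
  that the map~$f$ is a morphism $f':(I,\fa')\to(J,\fb')$. We obtain a
  square~\eqref{e:FSquare} in which $g$ and $g'$ are identity maps, and
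  Prop.~\ref{p:K}~(3) applies to it. Hence
  $$\begin{array}{r@{\quad}c@{\quad}l}
    [R]_\fa\le\PP f\bigl([R']_{\fb'}\bigr)
    &\text{iff}&(Kg')^{-1}R\le(Kf')^{-1}R'\\[2pt]
    &\text{iff}&\exists_{Kf'}(Kg')^{-1}R\le R'\\[2pt]
    &\text{iff}&(Kg)^{-1}\exists_{Kf}R\le R'\\[2pt]
    &\text{iff}&\bigl[\exists_{Kf}R\bigr]_\fb\le[R']_{\fb'}\,.
  \end{array}$$
  For $\forall f$, reverse the inequalities and replace $\exists$
  by~$\forall$.
\end{proof}

\begin{proposition}\label{p:BC}
  The functor $\PP$ satisfies the Beck--Chevalley condition.
\end{proposition}

\begin{proof}
  Consider a pullback square~\eqref{e:Square} and $p\in\PP I$. By
  Lemma~\ref{l:Open}~(2), the square lifts to a
  square~\eqref{e:FSquare} of open morphisms such that $p=[R]_\fa$ for
  some~$R$. By Prop.~\ref{p:Quant} and Prop.~\ref{p:K}~(3),
  $$\PP g(\exists f(p))
  =\bigl[(Kg)^{-1}\exists_{Kf}R\bigr]_{\fb'}
  =\bigl[\exists_{Kf'}(Kg')^{-1}R\bigr]_{\fb'}
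  =\exists f'(\PP g'(p))\,.$$
  The same computation works for~$\forall$.
\end{proof}

\subsection{Defining the generic predicate}
Let $C:=2^\kappa$, and let $\fc$ be the algebra on~$C$ generated by the
sets $\{c\in C:c(\xi)=1\}$ for $\xi<\kappa$. We apply~(G) to the single
object $X:=G\Ult(C,\fc)$, and put
$$\Sigma:=\Sigma_X\times C\,,\qquad
\fs:=\{\Sigma_X\times U:U\in\fc\}\,.$$
The projections are a map $\pi:\Sigma\to\Sigma_X$ and a morphism
$\pi':(\Sigma,\fs)\to(C,\fc)$. They induce an arrow
$\Delta\pi\times G\Ult\pi':K(\Sigma,\fs)\to\Delta\Sigma_X\times X$, and
we define
$$\tr~:=~\bigl[(\Delta\pi\times G\Ult\pi')^{-1}T_X\bigr]_\fs
~\in~\PP\Sigma\,.$$

\begin{proposition}\label{p:Generic}
  The predicate $\tr$ is generic. Hence $\PP$ is a $\Set$-based tripos.
\end{proposition}

\begin{proof}
  Let $[R]_\fa\in\PP I$. Enumerate $\fa$ as $(U_\xi)_{\xi<\kappa}$,
  possibly with repetitions, and define a morphism
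  $\chi:(I,\fa)\to(C,\fc)$ by letting $\chi(i)(\xi)=1$ iff
  $i\in U_\xi$. Each member of~$\fa$ is the inverse image of a member
  of~$\fc$, so $\Ult\chi$ is injective. Therefore the arrow
  $$m~:=~\id_{\Delta I}\times G\Ult\chi~:~
  K(I,\fa)\longrightarrow\Delta I\times X$$
  is monic, and $R=m^{-1}\exists_mR$. By~(G), there is
  $\sigma:I\to\Sigma_X$ such that
  $\exists_mR=(\Delta\sigma\times\id_X)^{-1}T_X$. Now
  $\langle\sigma,\chi\rangle$ is a morphism $(I,\fa)\to(\Sigma,\fs)$,
  and \eqref{e:Subst} gives
  $$\PP\langle\sigma,\chi\rangle(\tr)
  =\bigl[(\Delta\sigma\times G\Ult\chi)^{-1}T_X\bigr]_\fa
  =\bigl[m^{-1}\exists_mR\bigr]_\fa=[R]_\fa\,.$$
  The other conditions of Def.~\ref{d:Tripos} are
  Prop.~\ref{p:Quant} and Prop.~\ref{p:BC}.
\end{proof}

By Theorem~\ref{th:Miquel}, the topos $\T:=\Set[\PP]$ is (isomorphic
to) an implicative topos.

\section{Constructing the embedding}

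\subsection{Transferring formulas}
Consider the following many-sorted relational first-order language,
\emph{without equality}. Its sorts are the objects of $\Fld$. Its
relation symbols on the sorts $(I_1,\fa_1),\ldots,(I_n,\fa_n)$ are the
subobjects of
$$K(I_1,\fa_1)\times\cdots\times K(I_n,\fa_n)~\cong~
K(I_1\times\cdots\times I_n,~\fa_1\otimes\cdots\otimes\fa_n)\,.$$
This language has two interpretations. In~$\E$, the sort $(I,\fa)$
denotes $K(I,\fa)$ and a symbol~$R$ denotes itself. In~$\PP$, the sort
$(I,\fa)$ denotes~$I$ and the symbol $R$ denotes~$[R]$.

\begin{lemma}[Transfer]\label{l:Transfer}
  If a formula of this language denotes the subobject~$R$ in~$\E$, then
  it denotes $[R]$ in~$\PP$. Hence an entailment between two formulas
  holds in~$\E$ if and only if it holds in~$\PP$.
\end{lemma}

\begin{proof}
  We argue by induction on the formula. An atomic formula is an inverse
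  image along a tuple of projections, which is a morphism of $\Fld$, so
  \eqref{e:Subst} applies. The connectives are preserved by
  $R\mapsto[R]$. The quantifiers are preserved by Prop.~\ref{p:Quant},
  because projections are open. The last assertion holds because
  $R\mapsto[R]$ is an order embedding.
\end{proof}

The diagonal of $K(I,\fa)$ is one of the relation symbols. In~$\PP$ it
denotes an equivalence relation ${\sim_\fa}\in\PP(I\times I)$, which is
in general coarser than equality. By transfer, each predicate supported
by $\fa$ or by $\fa\otimes\fa$ is invariant under~$\sim_\fa$ in each of
its variables.

\subsection{Separating variables}
A predicate on $I\times J$ need not be supported by an algebra of the
form $\fa\otimes\fb$, so it may escape Lemma~\ref{l:Transfer}. The next
lemma shows that saturation in one variable removes this difficulty.
For $\rho\in\PP(I\times I)$ and $r\in\PP(I\times J)$, we write
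$$(\rho*r)(i,j)~:\equiv~\exists i'\,\bigl(\rho(i,i')\land r(i',j)\bigr)\,.$$

\begin{lemma}[Separation]\label{l:Sep}
  Let $\fa$, $\fb$, $\fd$ be algebras on $I$, $J$, $I\times J$ such
  that the projection $\pi:(I\times J,\fd)\to(I,\fa)$ is a morphism and
  the projection $\pi':(I\times J,\fd)\to(J,\fb)$ is an open morphism.
  If $\rho$ is supported by $\fa\otimes\fa$ and $r$ is supported
  by~$\fd$, then $\rho*r$ is supported by $\fa\otimes\fb$.
\end{lemma}

\begin{proof}
  Equip $I\times(I\times J)$ with the algebra $\fa\otimes\fd$. The map
  $\id\times\pi$ is a morphism to $(I\times I,\fa\otimes\fa)$, and the
  second projection is a morphism to $(I\times J,\fd)$. So the
  predicate $\rho(i,i')\land r(i',j)$ is supported by $\fa\otimes\fd$.
  Its image under $\exists(\id\times\pi')$ is $\rho*r$. By
  Lemma~\ref{l:Open}~(1), $\id\times\pi'$ is an open morphism to
  $(I\times J,\fa\otimes\fb)$, and we conclude by Prop.~\ref{p:Quant}.
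\end{proof}

\begin{corollary}\label{c:Sep}
  Let $\rho\in\PP(I\times I)$ be a PER supported by $\fa\otimes\fa$.
  \begin{enumerate}
  \item If $r\in\PP(I\times J)$ is $\rho$-saturated in its first
    variable, then $r$ is supported by $\fa\otimes\fb$ for some
    algebra~$\fb$ on~$J$.
  \item Each $\rho$-saturated predicate $p\in\PP I$ is supported
    by~$\fa$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  (1)~Take a support $\fd$ of~$r$ that contains $U\times J$ for all
  $U\in\fa$. By Lemma~\ref{l:Open}~(2) applied to~$\pi'$ alone, we can
  enlarge~$\fd$ and choose~$\fb$ so that $\pi'$ is open. By saturation
  we have $r=\rho*r$, and Lemma~\ref{l:Sep} applies.
  Item~(2) is the case $J=1$.
\end{proof}

\subsection{Defining the functor $\Phi$}
Let $\Per$ be the category whose objects are the triples
$(I,\fa,\rho)$, where $\rho$ is a PER on the object $K(I,\fa)$ of~$\E$,
and whose arrows are the functional relations in~$\E$ between these
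PERs. In a topos, the functional relations between two PERs correspond
to the arrows between the associated subquotients. So $\Per$ is
equivalent to~$\E$ by Prop.~\ref{p:K}~(4), and we identify the two
categories. Finite limits and subobjects in $\Per$ are described by the
formulas of Fact~\ref{f:Topos}~(1), read in~$\E$. We put
$$\Phi(I,\fa,\rho):=(I,[\rho])\qquad\text{and}\qquad\Phi F:=[F]\,.$$

\begin{proposition}\label{p:Full}
  This defines a full, faithful and left exact functor $\Phi:\E\to\T$.
  For each object~$X$, the induced map $\Sub(X)\to\Sub(\Phi X)$ is an
  isomorphism.
\end{proposition}

\begin{proof}
  PERs, saturated predicates, functional relations, composites,
  identities, products and equalizers are all defined by formulas
  without equality. By Lemma~\ref{l:Transfer}, $\Phi$ is therefore a
  faithful left exact functor, and it induces order embeddings on
  subobjects.

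  Let $X=(I,\fa,\rho)$. A subobject of $\Phi X$ is a
  $[\rho]$-saturated predicate. By Coro.~\ref{c:Sep}~(2) it has the
  form $[R]_\fa$, and $R$ is $\rho$-saturated by transfer. So the map
  on subobjects is onto.

  Finally, let $Y=(J,\fb,\tau)$. An arrow $\Phi X\to\Phi Y$ is a
  predicate on $I\times J$ saturated for the PER $[\rho]\times[\tau]$,
  which is supported by $(\fa\otimes\fb)\otimes(\fa\otimes\fb)$. By
  Coro.~\ref{c:Sep}~(2) the arrow has the form $[F]_{\fa\otimes\fb}$,
  and $F$ is a functional relation by transfer. So $\Phi$ is full.
\end{proof}

\subsection{Power objects}

\begin{proposition}\label{p:Logical}
  The functor $\Phi$ is logical.
\end{proposition}

\begin{proof}
  Let $X=(I,\fa,\rho)$. Write its power object as
  $\Omega^X=(L,\fl,\lambda)$, with membership relation
  $\varepsilon\subseteq K(I,\fa)\times K(L,\fl)$. We omit the brackets
  around $\rho$, $\lambda$ and $\varepsilon$ when reasoning in~$\PP$.

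  Let $Z=(J,\tau)$ be an arbitrary object of~$\T$, and let
  $r\in\PP(I\times J)$ be a subobject of $\Phi X\times Z$. We must show
  that there is exactly one arrow $F:Z\to\Phi(\Omega^X)$ such that
  \begin{equation}\label{e:Classify}
    r(i,j)~\dashv\vdash~
    \exists l\,\bigl(F(j,l)\land\varepsilon(i,l)\bigr)\,.
  \end{equation}
  Consider the $(\tau\times\lambda)$-saturated predicate
  $$F(j,l)~:\equiv~\tau(j,j)\land\lambda(l,l)\land
  \forall i\,\bigl(\varepsilon(i,l)\leftrightarrow r(i,j)\bigr)\,.$$

  \emph{$F$ is single-valued.}\quad The entailment
  $$\lambda(l,l)\land\lambda(l',l')\land
  \forall i\,\bigl(\varepsilon(i,l)\leftrightarrow\varepsilon(i,l')\bigr)
  ~\vdash~\lambda(l,l')$$
  holds in~$\E$, hence in~$\PP$ by transfer.

  \emph{$F$ is total.}\quad By Coro.~\ref{c:Sep}~(1), we have $r=[R]$
  for some $\fb$ and some $R\subseteq K(I,\fa)\times K(J,\fb)$. By
  transfer, $R$ is $\rho$-saturated in its first variable. It thus
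  defines a subobject of $X\times K(J,\fb)$, which is classified by an
  arrow $K(J,\fb)\to\Omega^X$. So the sentence
  $$\forall j\,\exists l\,\Bigl(\lambda(l,l)\land
  \forall i\,\bigl(\varepsilon(i,l)\leftrightarrow R(i,j)\bigr)\Bigr)$$
  holds in~$\E$, with $j$ of sort $(J,\fb)$. By transfer it holds
  in~$\PP$, and hence $\tau(j,j)\vdash\exists l\,F(j,l)$.

  Thus $F$ is an arrow. It satisfies~\eqref{e:Classify} by its
  definition and its totality, since $r(i,j)\vdash\tau(j,j)$.

  \emph{Uniqueness.}\quad Let $F'$ be an arrow
  satisfying~\eqref{e:Classify}. As $F'$ is single-valued and
  $\varepsilon$ is saturated, $F'(j,l)$ entails
  $\varepsilon(i,l)\leftrightarrow r(i,j)$. So $F'\le F$, and two
  comparable functional relations are equal.
\end{proof}

\subsection{Coproducts}

\begin{proposition}\label{p:Coprod}
  The functor $\Phi$ preserves all coproducts of at most $\kappa$
  objects that exist in~$\E$.
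\end{proposition}

\begin{proof}
  Let $X=(I,\fa,\rho)$ be the coproduct of a family $(X_n)_{n\in N}$
  with $|N|\le\kappa$. Coproduct injections are monic in a topos, so
  each $X_n$ is given by a $\rho$-saturated predicate~$p_n$. No proper
  subobject of~$X$ contains all the~$X_n$. By Prop.~\ref{p:Full}:
  \begin{equation}\label{e:Join}
    \text{no proper subobject of $\Phi X$ contains all the $\Phi X_n$.}
  \end{equation}
  In particular, an arrow out of $\Phi X$ is determined by its
  restrictions to the $\Phi X_n$.

  Now let $F_n:\Phi X_n\to(J,\tau)$ be arrows of~$\T$. Each
  $F_n\in\PP(I\times J)$ is $[\rho]$-saturated in its first variable.
  By Coro.~\ref{c:Sep}~(1), and since $|N|\le\kappa$, there is a single
  algebra~$\fb$ such that $\fa\otimes\fb$ supports all the~$F_n$. So
  $F_n$ comes from an arrow $X_n\to\Omega^{K(J,\fb)}$ of~$\E$. These
  arrows combine into an arrow $X\to\Omega^{K(J,\fb)}$. This gives a
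  predicate $F\in\PP(I\times J)$, $[\rho]$-saturated in its first
  variable, such that $F(i,j)\land[p_n](i)\dashv\vdash F_n(i,j)$ for
  all~$n$. The predicate
  $$[\rho](i,i)\land\exists j\,\Bigl(\tau(j,j)\land
  \forall j'\,\bigl(F(i,j')\leftrightarrow\tau(j,j')\bigr)\Bigr)$$
  is $[\rho]$-saturated, and each $[p_n]$ entails it because $F_n$ is
  an arrow. By~\eqref{e:Join}, it is entailed by $[\rho](i,i)$. Hence
  $F$ is an arrow $\Phi X\to(J,\tau)$, and it extends all the~$F_n$.
\end{proof}

\subsection{Transitive objects}\label{ss:Transitive}
The topos $\T$ is in general larger than~$\E$. We now show that the new
objects contribute no new sets.

\begin{proposition}\label{p:Transitive}
  Each transitive object of~$\T$ is the image under~$\Phi$ of a
  transitive object of~$\E$.
\end{proposition}

\begin{proof}
  Let $W=(I,\rho)$ be a transitive object of~$\T$, with relation
  ${\prec}\in\PP(I\times I)$. By Lemma~\ref{l:Open}~(2), there are
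  algebras $\fa$ on~$I$ and $\fd$ on $I\times I$ such that $\fa$
  supports the predicate $\rho(x,x)$, $\fd$ supports $\rho$
  and~$\prec$, and both projections $(I\times I,\fd)\to(I,\fa)$ are
  open. We write $\sim$ for~$\sim_\fa$ and reason in the logic
  of~$\PP$.

  \emph{The relation $\sim$ is a bisimulation.}\quad By
  Lemma~\ref{l:Sep}, the predicate ${\sim}*{\prec}$ is supported by
  $\fa\otimes\fa$. It is therefore invariant under~$\sim$ in its second
  variable. It also contains~$\prec$, since $\sim$ is reflexive. Hence
  \begin{equation}\label{e:Bisim}
    x\prec z\land z\sim z'~\vdash~
    \exists x'\,(x\sim x'\land x'\prec z')\,.
  \end{equation}

  \emph{The relation $\rho$ is invariant under $\sim$.}\quad Consider
  the subobject of~$W$ given by
  $$D(y)~:\equiv~\rho(y,y)\land\forall z\,\forall z'\,
  \bigl(\rho(y,z)\land z\sim z'\to\rho(y,z')\bigr)\,.$$
  We prove $D=W$ by well-founded induction. Assume $\rho(y,y)$, and
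  $D(x)$ for all $x\prec y$. Let $z,z'$ be such that $\rho(y,z)$ and
  $z\sim z'$. From $\rho(z,z)$ we get $\rho(z',z')$, since this
  predicate is supported by~$\fa$. Moreover, $y$ and $z'$ have the same
  predecessors:
  \begin{itemize}
  \item If $x\prec y$, then $x\prec z$. By~\eqref{e:Bisim}, there is
    $x'\prec z'$ with $x\sim x'$. From $D(x)$ we get $\rho(x,x')$, and
    so $x\prec z'$.
  \item If $x'\prec z'$, then by~\eqref{e:Bisim} and the symmetry
    of~$\sim$, there is $x\prec z$ with $x\sim x'$. Then $x\prec y$.
    From $D(x)$ we get $\rho(x,x')$, and so $x'\prec y$.
  \end{itemize}
  By extensionality we get $\rho(y,z')$, which proves $D(y)$.

  \emph{Conclusion.}\quad We have shown that $\rho={\sim}*\rho$. By
  Lemma~\ref{l:Sep}, $\rho$ is supported by $\fa\otimes\fa$. So
  $\rho=[\rho_0]$, where $\rho_0$ is a PER by transfer, and
  $W=\Phi W_0$ with $W_0:=(I,\fa,\rho_0)$. By Prop.~\ref{p:Full}, the
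  relation~$\prec$ comes from a relation on~$W_0$. That relation is
  extensional and well-founded, because $\Phi$ is logical and bijective
  on subobjects.
\end{proof}

Together with Prop.~\ref{p:Giraud} and Prop.~\ref{p:Generic},
Propositions~\ref{p:Full}--\ref{p:Transitive} establish
Theorem~\ref{th:Main}.

\begin{proof}[Proof of Corollary~\ref{c:Theory}]
  Being logical, $\Phi$ preserves the interpretation of higher-order
  formulas. Being injective on subobjects, it also reflects their
  validity.

  For set theory, identify $\E$ with its essential image in~$\T$. Both
  toposes have the same transitive objects and the same inclusions
  between them. We prove by induction on~$\varphi$ that, for $U\in\E$,
  the relation $U\Vdash\varphi(a)$ means the same in~$\E$ and in~$\T$.
  This is clear for atomic formulas, $\bot$, $\land$ and~$\lor$, since
  $U$ has the same subobjects in both toposes.

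  The clauses for quantifiers involve arrows $p:U'\to U$ and
  $b:U'\to W'$, where $U'$ may lie outside~$\E$. Let
  $U''\subseteq U\times W'$ be the image of $\langle p,b\rangle$, with
  projections $p''$ and~$b''$. The object $U''$ belongs to~$\E$, since
  $U$ and $W'$ do. As $U'\to U''$ is epic, we have
  $U'\Vdash\psi(b,ap)$ iff $U''\Vdash\psi(b'',ap'')$ in~$\T$, for any
  formula~$\psi$. Also, $p''$ is epic if $p$ is. So these clauses are
  unchanged if $U'$ is restricted to~$\E$, and the induction hypothesis
  applies. For implication, we argue in the same way with the image
  of~$p$.
\end{proof}

\subsection{The case of Grothendieck toposes}
The converse direction of Theorem~\ref{th:Groth} rests on the following
observation (compare~\cite{AB08} for realizability toposes).

\begin{lemma}\label{l:Generators}
  Let $\QQ$ be any $\Set$-based tripos. Each exponential variety~$\V$
  in $\Set[\QQ]$ has a separating set of objects.
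\end{lemma}

\begin{proof}
  Let $\Sigma$ be the carrier of a generic predicate of~$\QQ$. Up to
  isomorphism, there is only a set of subquotients of
  $\nabla(\Sigma\times\Sigma)$. We claim that those lying in~$\V$ form
  a separating family.

  Let $X'\subsetneq X$ be the equalizer of two distinct parallel arrows
  of~$\V$. Choose $D\subseteq\nabla I$ and an epi $q:D\to X$, and put
  $D':=q^{-1}X'$. Then $D\not\le D'$ in $\QQ I$. Let
  $\sigma,\sigma':I\to\Sigma$ be codes for $D$ and~$D'$. Let
  $J\subseteq\Sigma\times\Sigma$ be the image of
  $\langle\sigma,\sigma'\rangle$, let $e:I\to J$ be the induced
  surjection, and let $s$ be a section of~$e$. Since
  $\sigma se=\sigma$ and $\sigma'se=\sigma'$, we have
  $D=\QQ e(\QQ s(D))$ and $D'=\QQ e(\QQ s(D'))$. Hence
  $\QQ s(D)\not\le\QQ s(D')$. It follows that the image~$Y$ of the
  composite $(\nabla s)^{-1}D\to D\to X$ is not contained in~$X'$. Now
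  $Y$ lies in~$\V$, as a subobject of~$X$, and it is a subquotient of
  $\nabla J\subseteq\nabla(\Sigma\times\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Groth}]
  A Grothendieck topos is cocomplete and bounded over $\Set$, which is
  the topos of the tripos $I\mapsto\Pow(I)$. So Theorem~\ref{th:Main}
  applies to it, and the essential image of~$\Phi$ is an exponential
  variety. Conversely, an exponential variety in an implicative topos
  is a locally small topos, and it has a separating set by
  Lemma~\ref{l:Generators}. If it is cocomplete, it is a Grothendieck
  topos by Giraud's theorem \cite[\S C2.2]{Joh02}.
\end{proof}

Outside the localic case, the embedding cannot be an equivalence, and
it cannot even preserve all coproducts:

\begin{proposition}\label{p:Sharp}
  Let $\QQ$ be a $\Set$-based tripos, and let $\V$ be an exponential
  variety in $\Set[\QQ]$ that is a Grothendieck topos. If the inclusion
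  preserves all small coproducts, then $\V$ is localic.
\end{proposition}

\begin{proof}
  By hypothesis, all copowers of~$1$ exist in $\Set[\QQ]$. So for each
  set~$I$, the points $\nabla i:1\to\nabla I$ ($i\in I$) have a join
  $s_I\in\Sub(\nabla I)\cong\QQ I$. For $J\subseteq I$, the restriction
  of $s_I$ to~$J$ is~$s_J$. Indeed, inverse images preserve joins,
  $\nabla$ is left exact, and $\nabla\varnothing$ is initial.

  Given a set~$L$, choose $I$ so large that any code
  $\sigma:I\to\Sigma$ for~$s_I$ is constant on some nonempty subset~$J$
  containing a copy of~$L$. Then $s_J$ is the inverse image of a
  subobject of~$1$. As $s_J$ contains a point, this subobject is~$1$.
  Hence $s_J=\nabla J$, and by restriction $s_L=\nabla L$.

  Thus each $\nabla L$ is covered by its points, and each subquotient
  of $\nabla L$ is covered by subobjects of~$1$. So the subobjects
  of~$1$ form a separating family of~$\V$.
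\end{proof}

\subsection{The case of Boolean toposes}
If $\E$ is Boolean, each $\PP I$ is a directed colimit of Boolean
algebras, hence a Boolean algebra. The second half of
Theorem~\ref{th:Miquel} then applies to~$\PP$. Conversely, an
exponential variety in a Boolean topos is Boolean. We obtain:

\begin{corollary}
  If $\E$ is Boolean, the topos $\T$ of Theorem~\ref{th:Main} can be
  taken to be the topos of a Krivine tripos. The Boolean Grothendieck
  toposes are, up to equivalence, the cocomplete exponential varieties
  in the toposes of Krivine triposes.
\end{corollary}

\end{document}
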